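\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[The Scherr--Zieve planar monomials]{A product formula for the Scherr--Zieve planar monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{51E20, 11T06, 12K10}

\begin{abstract}
Scherr and Zieve proved a conjecture of Schmidt and Zhou by showing that certain
monomials of degree $Q^2+Q$ are planar on $\F_{Q^3}$ when $Q$ is a power of $4$.
We give a short, self-contained proof of their theorem.  After a scaling, the
theorem follows from expanding one product of two trinomials.  The same formula
gives an explicit isotopy between the associated presemifield and the field.
\end{abstract}

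\maketitle


\section{Introduction}

Let $q$ be a power of $2$.  Following Zhou \cite{Zhou}, we call
$F\colon\F_q\to\F_q$ \textit{planar} if
\[
c\mapsto F(c+d)+F(c)+dc
\]
permutes $\F_q$ whenever $d\in\F_q^*$.  Like the planar functions of Dembowski
and Ostrom \cite{DO} in odd characteristic, these functions yield projective
planes and relative difference sets \cite{SZ,Zhou}.

Schmidt and Zhou \cite{SZ} conjectured that, when $Q$ is a power of $4$, some
monomial of degree $Q^2+Q$ is planar on $\F_{Q^3}$.  Scherr and Zieve
\cite[Thm.~1.1]{ScZ} confirmed this by proving the following result.

\begin{thm} \label{main}
Let $Q=4^k$ with $k\ge 1$, and let $q=Q^3$.  Suppose that $a$ is a $(Q-1)$-th
power in $\F_q^*$ and is not a $3(Q-1)$-th power in $\F_q^*$.  Then
$F(c)=ac^{Q^2+Q}$ is planar on $\F_q$.
\end{thm}

We give a new proof, which uses only the first properties of finite fields.
A scaling replaces $a$ by a cube root of unity, and so reduces
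Theorem~\ref{main} to the next statement.

\begin{thm} \label{key}
Let $Q$ and $q$ be as above, and let $\omega\in\F_q$ be a primitive cube root of
unity.  If $x,y\in\F_q$ satisfy
$xy+\omega(x^Qy^{Q^2}+x^{Q^2}y^Q)=0$, then $x=0$ or $y=0$.
\end{thm}

This holds because a linear combination of the conjugates of the left side
factors as a function of $x$ times the same function of $y$; see
\eqref{product}.

Earlier treatments follow two routes.  Scherr and Zieve deduce
Theorem~\ref{main} from the fact that $uv$ is a cube whenever $u,v\in\F_q^*$
satisfy $u^{Q-1}+v^{Q-1}=1$.  They prove this fact by means of minimal
polynomials and three factorizations of a polynomial of degree $9$.  Voloch and
Zieve \cite{VZ} found a much shorter proof of it, valid in every characteristic.
They expand and factor a norm, conclude that the points of the curve with nonzero
coordinates form two explicit families, and check each family.  One then returns
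to Theorem~\ref{main} by the deduction in \cite{ScZ}.

The second route uses the Dickson determinant of a linearized polynomial to turn
planarity into the nonvanishing of a cubic form.  It was applied to binomials by
Hu, Li, Zhang, Feng and Ge \cite{HLZFG}, and was developed by Qu \cite{Qu}, who
used it both to construct new families and to recover known ones.  For large $Q$,
Li, Li, Qu and Li \cite{LLQL} determined the planar functions
$\alpha c^{Q+1}+\beta c^{Q^2+Q}+\gamma c^{Q^2+1}$ on $\F_{Q^3}$ by studying when
this form splits into linear factors.  That route is the closer one to ours,
since the trinomial in \eqref{product} is such a linear factor.  The difference is
that we work with the bilinear expression itself.  Thus we need no curve, no
determinant, no cubic form and no division into cases.

The whole proof is in Section~\ref{secmain}.  In Section~\ref{secmore} we read
off an explicit isotopy with the field, and we recover the result on cubes as a
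consequence.


\section{Proof of Theorem~\ref{main}} \label{secmain}

For $x\in\F_q$ write $x'=x^Q$ and $x''=x^{Q^2}$.  The map $x\mapsto x'$ is an
automorphism of $\F_q$ of order $3$, with fixed field $\F_Q$.  It fixes the cube
roots of unity, since they lie in $\F_4\subseteq\F_Q$.

\begin{proof}[Proof of Theorem~\ref{key}]
Put $z=xy+\omega(x'y''+x''y')$.  Then
\begin{align*}
\omega^2z &= \omega^2xy+x'y''+x''y', \\
z' &= x'y'+\omega x''y+\omega xy'', \\
z'' &= x''y''+\omega xy'+\omega x'y.
\end{align*}
Adding these gives
\begin{equation} \label{product}
\omega^2z+z'+z''=(\omega x+x'+x'')(\omega y+y'+y'').
\end{equation}
So if $z=0$ then, by symmetry, we may assume that $\omega x+x'+x''=0$.  Now
$(\omega+1)x=x+x'+x''$ lies in $\F_Q$, and hence so does $x$.  Therefore
$0=\omega x+x+x=\omega x$, so that $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By hypothesis $a=b^{Q-1}$ for some non-cube $b\in\F_q^*$.  Put $s=b^{(Q-1)/3}$.
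Then $\omega:=ss's''=b^{(q-1)/3}$ is a primitive cube root of unity, and
$as's''=\omega s^2$ because $a=s^3$.  Since $F(c)=ac'c''$, the substitution
$c=sx$, $d=sy$ gives
\begin{equation} \label{scale}
F(c+d)+F(c)+dc=F(d)+s^2\bigl(xy+\omega(x'y''+x''y')\bigr).
\end{equation}
Fix $d\ne 0$.  The last summand is an additive function of $x$, and by
Theorem~\ref{key} its kernel is trivial.  Hence it permutes $\F_q$, and $F$ is
planar.
\end{proof}


\section{Consequences of the product formula} \label{secmore}

We keep the notation of the proof of Theorem~\ref{main}.  The presemifield
attached to $F$ is the additive group of $\F_q$ with the multiplication
\[
c*d=cd+F(c+d)+F(c)+F(d)=cd+a(c'd''+c''d').
\]
It is known that the corresponding plane is Desarguesian \cite[\S6]{PSZ}.  As
noted in \cite[\S6]{LLQL}, once planarity has been proved, the presemifield is
isotopic to a field by Menichetti's classification \cite{Men} of
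three-dimensional division algebras over a finite field.  Formula
\eqref{product} exhibits the isotopy directly.

\begin{prop} \label{isotopy}
The maps $L(x)=\omega x+x'+x''$ and $M(x)=\omega^2x+x'+x''$ are $\F_Q$-linear
bijections of\/ $\F_q$, and all $c,d\in\F_q$ satisfy
\[
M\bigl(s^{-2}(c*d)\bigr)=L(c/s)\,L(d/s).
\]
\end{prop}

\begin{proof}
The proof of Theorem~\ref{key} shows that $L$ has trivial kernel.  The same
argument applies to $M$, since $\omega^2$ is also a primitive cube root of unity.
The identity is the combination of \eqref{product} and \eqref{scale}.
\end{proof}

\begin{remark}
Here is a way to find $L$.  Choose $\theta\in\F_q^*$ with $\theta'=\omega\theta$,
so that $1,\theta,\theta^2$ is a basis of $\F_q$ over $\F_Q$.  For $x=\theta^i$
and $y=\theta^j$, the element $z$ in \eqref{product} is $\theta^{i+j}$ if
$i\equiv j\pmod 3$, and is $\omega^2\theta^{i+j}$ otherwise.  Equivalently,
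\[
z=\omega^{i^2}\omega^{j^2}\omega^{(i+j)^2}\theta^{i+j}.
\]
So rescaling the basis, in the inputs and in the output, turns $(x,y)\mapsto z$
into the field multiplication.  The maps which do this are
$L(\theta^i)=\omega^{1+i^2}\theta^i$ and $M(\theta^i)=\omega^{2-i^2}\theta^i$.
\end{remark}

Finally, we obtain the result on the Fermat curve \cite[Thm.~1.2]{ScZ} from which
Theorem~\ref{main} was first deduced.

\begin{prop} \label{fermat}
Let $Q=2^r$ with $r\ge 1$.  For any solution $u,v\in\F_{Q^3}^*$ of
$u^{Q-1}+v^{Q-1}=1$, the product $uv$ is a cube in $\F_{Q^3}$.
\end{prop}

\begin{proof}
If $r$ is odd then $3\nmid Q^3-1$, and there are no non-cubes.  Let $r$ be even,
and suppose that $b:=1/(uv)$ is a non-cube.  Form $*$ with $a=b^{Q-1}$.  Then
$u*v\ne 0$ by \eqref{scale} and Theorem~\ref{key}.  On the other hand,
multiplying the given equation by $uv$ yields $u'v+uv'=uv$, and taking $Q$-th
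powers yields $u''v'+u'v''=(uv)^Q$.  Thus $u*v=uv+(uv)^{1-Q}(uv)^Q=0$, a
contradiction.
\end{proof}


\end{document}
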